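\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\co}{\mathcal O}
\newcommand{\cz}{\mathcal Z}
\newcommand{\ce}{\mathcal E}
\newcommand{\cl}{\mathcal L}
\newcommand{\La}{\Lambda}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\spc}{\mathrm{Spec}\,}
\newcommand{\NW}{\boldsymbol{N\!W}}
\newcommand{\cNW}{\mathcal{NW}}
\newcommand{\Zh}{\widehat{\mathbf Z}}
\newcommand{\EF}{\mathbf{EF}}
\newcommand{\VB}{\mathbf{VB}}
\newcommand{\wt}{\widetilde}
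\newcommand{\ot}{\otimes}

\begin{document}

\title[Pinched varieties and Witt covectors]{Pinched varieties and Frobenius roots of non-commutative Witt covectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a projective variety over an algebraically closed field of positive characteristic, and let $X$ be obtained from $Y$ by pinching a finite subscheme $D$ to a finite scheme $C$. When $C$ is reduced and $Y$ is simply connected, Hai, dos Santos and Thinh showed that Nori's group scheme $\pi(X)$ is an amalgamated product of copies of $\Zh$ and of infinitesimal non-commutative Witt group schemes. We describe $\pi(X)$ without either hypothesis. For simply connected $Y$, the decomposition holds for every $C$, with one Witt factor for each nilpotent Jordan block of Frobenius on $\co(D)/\co(C)$; this determines $\pi(X)$ for all rational curves. For arbitrary $Y$, one obtains $\pi(X)$ from $\pi(Y)$ and copies of $\Zh$ by adjoining, for each block, a Frobenius root of a non-commutative Witt covector.
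\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. This paper studies the effect of non-normal points on Nori's fundamental group scheme $\pi(X)$ \cite{nori76,nori82}, which classifies pointed torsors under finite group schemes over a projective variety $X$. We start from a projective variety $Y$, a finite closed subscheme $D\subset Y$ and a subalgebra $\co(C)\subset\co(D)$, and consider the morphism
\[
\nu:Y\longrightarrow X=Y\sqcup_DC
\]
which pinches $D$ to $C$. Every integral projective variety with finitely many non-normal points arises in this way from its normalisation. The \'etale fundamental group ignores the nilpotents of $D$ and simply acquires $r=\#D(k)-\#C(k)$ free generators \cite[IX.5]{SGA1}; see \cite{yu-zhang26} for the pro-\'etale group. The Picard scheme does see the nilpotents, through the commutative group $\co(D)^*/\co(C)^*$ \cite{serre88,brion15}. Nori's group scheme sees them in a non-commutative way and is harder to calculate. Although every finite group scheme is now known to be the fundamental group scheme of some smooth projective variety \cite{bassan26}, non-trivial calculations for a variety given in advance remain scarce.

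The closest earlier result is due to Hai, dos Santos and Thinh \cite[Corollary 8.6]{HdST}. They prove that if \emph{$C$ is reduced} and \emph{$\pi(Y)$ is trivial}, then $\pi(X)$ is an amalgamated product of copies of $\Zh$ and of the non-commutative Witt group schemes $\NW_\ell$, which come from the Hopf algebras of Ditters \cite{ditters69} and Newman \cite{newman74}. They leave the removal of either hypothesis to future work. The first one excludes a singularity as simple as $y^2=x^5$. The second cannot just be dropped: by \cite[Example 6.9]{HdST}, $\pi(Y)$ need not be a free factor of $\pi(X)$. Our purpose is to describe $\pi(X)$ with no hypothesis on $C$ or on $\pi(Y)$.

The answer is governed by the $p$-linear map which Frobenius induces on the vector space $\co(D)/\co(C)$. Its bijective part has dimension $r$. Let $\ell_1\ge\dots\ge\ell_m$ be the sizes of the Jordan blocks of its nilpotent part. We show that, whatever $C$ may be,
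\begin{equation}\label{intro-product}
\pi(X)\simeq\pi(Y)\star\Zh^{\star r}\star\NW_{\ell_1}\star\cdots\star\NW_{\ell_m}
\end{equation}
as soon as the universal torsor of $Y$ is trivial over $D$. In particular, the fundamental group scheme of a rational curve $X$ with arbitrary singularities determines, and is determined by, the action of Frobenius on $H^1(X,\co_X)$.

For general $Y$ a further operation is needed. The $\NW_\ell$ form a projective system whose limit $\NW$ carries a Frobenius endomorphism $\Phi$. By analogy with Dieudonn\'e theory \cite{fontaine77}, we call a morphism $\gamma:\NW\to\Pi$ a \emph{covector} of $\Pi$. Let $\Pi\langle\Phi^{-\ell}\gamma\rangle$ be obtained from $\Pi$ by freely adjoining a covector $\xi$ such that $\xi\Phi^\ell=\gamma$. For trivial $\gamma$ this is $\Pi\star\NW_\ell$. Our main result, Theorem \ref{main}, says that for \emph{every} pinching there is a chain
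\begin{equation}\label{intro-chain}
\pi(Y)\star\Zh^{\star r}=\Pi_0\subset\Pi_1\subset\dots\subset\Pi_m=\pi(X),\qquad \Pi_j=\Pi_{j-1}\langle\Phi^{-\ell_j}\gamma_j\rangle.
\end{equation}
If $C$ is reduced, all the $\gamma_j$ can be taken in $\pi(Y)$, and the condition given for \eqref{intro-product} is also necessary. If $C$ is not reduced, we only prove that condition to be sufficient, and we show by an example that the $\gamma_j$ cannot always be taken in $\pi(Y)$.

Like \cite{HdST}, we rely on Milnor patching and on the construction of Ditters. The decomposition in \cite{HdST} comes from Newman's theorem on the Hopf algebra freely generated by a coalgebra, and no such coalgebra is at hand when $C$ is not reduced. In the graded setting, Goerss, Lannes and Morel \cite{GLM92} and Kuhn \cite{kuhn19} decompose free Hopf algebras by lifting a Jordan basis for the Verschiebung. We borrow this idea. Our Hopf algebras have no grading, so lifts of a basis of the indecomposables need not generate. To control the lifts, we factor $\nu$ into pinchings of single tangent vectors, chosen so that Frobenius carries these pinchings to one another.

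The paper is arranged as follows. Section \ref{preliminary} collects what we need on pro-finite group schemes. Section \ref{covectors} introduces covectors and shows that an extension by one free generator, primitive modulo the base, is generated by a covector (Proposition \ref{key}). In Section \ref{pinching} we prove that pinching a tangent vector produces such an extension, and we follow its generator under Frobenius. Section \ref{bijective} assembles these extensions when $\nu$ is bijective. Section \ref{conclusion} contains the main theorem, its consequences for rational curves, and the examples.

\subsection*{Notations and conventions}
\begin{enumerate}
\item A \emph{variety} is a reduced and connected projective $k$-scheme. It may be reducible.
\item For a variety $Z$ with a base point, $\wt Z\to Z$ is the universal pointed $\pi(Z)$-torsor. If $G$ is a finite group scheme, every pointed $G$-torsor is uniquely isomorphic to $\rho_*\wt Z$ for a unique $\rho:\pi(Z)\to G$. The fibre $\omega$ at the base point identifies the category $\EF(Z)$ of essentially finite bundles, a full subcategory of the category $\VB(Z)$ of vector bundles, with that of representations of $\pi(Z)$. See \cite{nori76,nori82}.
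\item Representations are finite dimensional.
\item Coproducts, written $\star$, and pushouts are taken among \emph{pro-finite} group schemes. Thus $\star$ is the largest pro-finite quotient of the amalgamated product of \cite{deninger-wibmer23}, and $\Zh^{\star r}$ is the free pro-finite group of rank $r$.
\item $\Fr$ is the absolute Frobenius. For a commutative $k$-algebra $S$, we write $S^{p^i}$ for the subalgebra of $p^i$th powers. The Frobenius twist of a vector space, a vector or a linear map is indicated by a superscript $(p)$.
\end{enumerate}

\section{Preliminary material}\label{preliminary}

\subsection{The algebra of measures}
Let $\Pi$ be a pro-finite group scheme with identity $e$. We put $\La(\Pi)=\co(\Pi)^*$. This is the projective limit of the finite dimensional Hopf algebras $\La(G)$, where $G$ runs over the finite quotients of $\Pi$, and it carries the limit topology. We use freely the following consequences of linear duality. Morphisms of group schemes correspond to continuous morphisms of Hopf algebras, and closed subgroup schemes to closed Hopf subalgebras. Continuous linear or semilinear maps between such algebras have closed image. Representations of $\Pi$ are the continuous finite dimensional $\La(\Pi)$-modules. An element $\lambda\in\La(\Pi)$ is the same as a family of linear endomorphisms $\lambda_W$, natural in the representation $W$. Likewise, an element of $\La(\Pi)\widehat\ot\La(\Pi)$ is a natural family of endomorphisms of the spaces $W\ot W'$, and $\Delta\lambda$ is the family $\lambda_{W\ot W'}$.

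The Verschiebung of $\La(\Pi)$ is defined by $\langle\Ver\,\lambda,f\rangle^p=\langle\lambda,f^p\rangle$. It is a continuous $p^{-1}$-linear ring endomorphism, natural in $\Pi$, and it is surjective if $\Pi$ is pro-\'etale. Since the matrix coefficients of $W^{(p)}$ are the $p$th powers of those of $W$, we have
\begin{equation}\label{ver}
\lambda_{W^{(p)}}=\big((\Ver\,\lambda)_W\big)^{(p)}.
\end{equation}
If $\Pi=\pi(Z)$ and $W$ corresponds to $\ce\in\EF(Z)$, then $W^{(p)}$ corresponds to $\Fr^*\ce$.

\subsection{Free extensions}
Let $\Pi\to\Pi'$ be a morphism of pro-finite group schemes, with algebras of measures $\La$ and $\La'$.

\begin{dfn}
The morphism is \emph{free on} $z_1,\dots,z_n\in\La'$ if, for every finite dimensional associative algebra $R$, every continuous homomorphism $u:\La\to R$ and all $r_1,\dots,r_n\in R$, there is a unique continuous homomorphism $\La'\to R$ which induces $u$ and sends $z_i$ to $r_i$.
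\end{dfn}

We record three formal properties.
\begin{enumerate}
\item[(F1)] Suppose that $W\mapsto(W|_\Pi,z_{1,W},\dots,z_{n,W})$ is an equivalence from representations of $\Pi'$ to representations of $\Pi$ equipped with $n$ arbitrary linear endomorphisms. Then the morphism is free on the $z_i$. Indeed, a homomorphism to $R$ is a module structure on $R$ commuting with right multiplications.
\item[(F2)] A free morphism is a closed immersion, since every representation of $\Pi$ extends. Moreover $\La$ and the $z_i$ generate $\La'$ topologically. To see this, take a finite dimensional quotient $R$ of $\La'$, apply existence to the subalgebra which their images generate, and apply uniqueness to $R$.
\item[(F3)] A composite of free morphisms is free on the union of the two families. If a morphism is free on one element $z$, it is free on any element of $k^*z+\La$.
\end{enumerate}

\begin{dfn}
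The morphism is an \emph{elementary extension with generator $z$} if it is free on $z$ and
\[
\Delta z-z\ot1-1\ot z\in\La\widehat\ot\La.
\]
\end{dfn}

\subsection{Points with fractional exponents}
Let
\[
R_n=k[t^{1/p^n}]/(t^{1+1/p^n}),\qquad R_\infty=\bigcup_{n\ge0}R_n.
\]
The $t^a$ with $a\in\mathbf Z[1/p]\cap[0,1]$ form a basis of $R_\infty$. Its maximal ideal annihilates $t$, and each element of $R_n$ has a $p$th root in $R_{n+1}$. Proposition \ref{point} below produces points with values in these rings. It is a relative of Sweedler's theorem on the existence of divided power sequences \cite{sweedler67}. We first recall a standard fact.

\begin{lem}\label{pbasis}
Let $O_1\subset O_2$ be Hopf subalgebras of the ring of a local pro-finite group scheme, with $O_2^p\subset O_1$. Then the augmentation ideal $O_2^+$ contains a $p$-basis of $O_2$ over $O_1$, that is, a family whose monomials with exponents $<p$ form a basis of the $O_1$-module $O_2$.
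\end{lem}
\begin{proof}
By Zorn's lemma there is a maximal pair consisting of an intermediate Hopf algebra $O_3$ and a $p$-basis of $O_3$ over $O_1$ inside $O_3^+$. Suppose that $O_3\ne O_2$. Choose a finite dimensional Hopf subalgebra $K\subset O_2$ not contained in $O_3$, and put $O_4=O_3K$. The $O_3$-module $O_4$ is finite and flat \cite[14.1]{waterhouse79}, hence free because $O_3$ is local \cite[Theorem 7.10]{matsumura86}. The fibre $O_4/O_3^+O_4$ is the ring of a finite group scheme of height one, so it has the form $k[T_1,\dots,T_n]/(T_1^p,\dots,T_n^p)$ \cite[11.4]{waterhouse79}. By Nakayama's lemma, lifts of the $T_i$ form a $p$-basis of $O_4$ over $O_3$. Adding them to our family contradicts maximality.
\end{proof}

\begin{prp}\label{point}
Let $\Pi$ be a pro-finite group scheme and $O=\co(\Pi)$. Let $\wt O\to O$ be a surjection of commutative $k$-algebras whose kernel is a line $k\delta$, with $f\delta=f(e)\delta$ for all $f\in\wt O$.
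\begin{enumerate}
\item There is a $k$-algebra homomorphism $g:\wt O\to R_\infty$ with $g(\delta)=t$.
\item If $\ell\ge1$ and $\delta\notin\wt O^{p^\ell}$, then $g$ can be chosen with values in $R_{\ell-1}$.
\end{enumerate}
\end{prp}
\begin{proof}
Localise at $e$. An element not vanishing at $e$ multiplies $\delta$ by a non-zero scalar. Hence $\delta$ stays non-zero and, by clearing denominators, it becomes a $p^\ell$th power only if it was one. We may therefore assume that $\Pi$ is local. For a subalgebra $O_1\subset O$, let $\wt O_1$ be its inverse image in $\wt O$.

Let $O_1\subset O_2$ be as in Lemma \ref{pbasis}, and lift a $p$-basis to elements $f_\alpha\in\wt O_2$. The map
\[
\wt O_1[T_\alpha]/(T_\alpha^p-f_\alpha^p,\ \delta T_\alpha)\longrightarrow\wt O_2,\qquad T_\alpha\longmapsto f_\alpha,
\]
is bijective modulo $\delta$, and the ideal generated by $\delta$ in its source is $k\delta$. So it is bijective. Let now $g:\wt O_1\to R_n$ send $\delta$ to $t$. Any $p$th root of $g(f_\alpha^p)$ is nilpotent, hence annihilates $t$. Therefore \emph{any choice of $p$th roots of the $g(f_\alpha^p)$ defines an extension of $g$ to $\wt O_2$}. In particular there is an extension with values in $R_{n+1}$.

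(1) Let $O_{[n]}$ be the union of the finite dimensional Hopf subalgebras of $O$ of height $\le n$. These are Hopf subalgebras with union $O$, and $O_{[n+1]}^p\subset O_{[n]}$. Start from $\wt O_{[0]}=k\oplus k\delta\simeq R_0$ and extend successively.

(2) By hypothesis, the inverse image of $O^{p^\ell}$ is $\wt O^{p^\ell}\oplus k\delta$. Map it to $R_0$ by $g(f+a\delta)=f(e)+at$. Lift a $p$-basis of $O^{p^{\ell-1}}$ over $O^{p^\ell}$ to elements $f_\alpha\in\wt O^{p^{\ell-1}}$. Then $g(f_\alpha^p)=0$, so that putting $g(f_\alpha)=0$ extends $g$ to the inverse image of $O^{p^{\ell-1}}$, still with values in $R_0$. After $\ell-1$ further extensions, along $O^{p^{\ell-1}}\subset\dots\subset O^p\subset O$, we reach $g:\wt O\to R_{\ell-1}$.
\end{proof}

\section{Non-commutative Witt covectors and their roots}\label{covectors}

\subsection{The group schemes $\NW_\ell$ and their limit}
Let $\cz$ be the free associative $k$-algebra on $Z_1,Z_2,\dots$, made into a Hopf algebra by $\Delta Z_n=\sum_{i+j=n}Z_i\ot Z_j$, where $Z_0=1$ and $\deg Z_i=i$. Let $\cz(n)$ be the Hopf subalgebra generated by $Z_1,\dots,Z_n$. For a finite group scheme $G$, a morphism of Hopf algebras $\cz(n)\to\La(G)$, $Z_i\mapsto c_i$, is the same as a point $\sum c_is^i\in G(k[s]/(s^{n+1}))$ reducing to $e$.

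Let $v$ be the $k$-linear Hopf endomorphism of $\cz$ sending $Z_i$ to $Z_{i/p}$ if $p\mid i$, and to $0$ otherwise. On polynomials with coefficients in $\mathbf F_p$ it agrees with the Verschiebung. We use the following known result.

\begin{thm}[Ditters]\label{ditters}
There are homogeneous elements $E_{p^n}\in\cz$ of degree $p^n$, for $n\ge0$, with coefficients in $\mathbf F_p$, such that:
\begin{enumerate}
\item $E_{p^n}-Z_{p^n}\in\cz(p^n-1)$;
\item $v(E_{p^{n+1}})=E_{p^n}$ and $v(E_1)=0$;
\item the subalgebra $\cNW_\ell$ generated by $E_1,E_p,\dots,E_{p^{\ell-1}}$ is a Hopf subalgebra.
\end{enumerate}
\end{thm}

These are the terms of index $p^n$ in the curve of \cite[Theorem 2.1.4]{ditters69}, recalled in \cite[Section 7.1]{HdST}. For a treatment over the prime field, see also \cite[1.2]{GLM92} and \cite[Section 3.1]{kuhn19}.

By (1), the algebra $\cNW_\ell$ is free on its $\ell$ generators. The non-commutative Witt group scheme $\NW_\ell$ is the spectrum of its Hopf dual. It is local and pro-finite \cite[Lemma 7.7 and Remark 6.6]{HdST}. Its representations are the finite dimensional $\cNW_\ell$-modules, and its morphisms to a finite group scheme $G$ are the morphisms of Hopf algebras $\cNW_\ell\to\La(G)$.

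In $\cNW_\ell$, put $w_i=E_{p^{\ell-1-i}}$ for $0\le i<\ell$, and $w_i=0$ for $i\ge\ell$. The surjection $v:\cNW_{\ell+1}\to\cNW_\ell$ sends $w_i$ to $w_i$. Using these maps we define
\[
\NW=\varprojlim_\ell\NW_\ell,
\]
and obtain elements $w_0,w_1,\dots$ of $\La(\NW)$ with $\Ver\,w_i=w_{i+1}$. They are topological generators. A continuous homomorphism from $\La(\NW)$ to a finite dimensional algebra is given by arbitrary images of the $w_i$, almost all zero. Finally, $v$ is also an endomorphism of each $\cNW_\ell$. It induces an endomorphism $\Phi$ of $\NW$, with $\Phi(w_i)=w_{i+1}$, which we call its Frobenius.

\subsection{Adjoining a root}
\begin{dfn}
A \emph{covector} of a pro-finite group scheme $\Pi$ is a morphism $\xi:\NW\to\Pi$. Its \emph{head} is the element $[\xi]=\xi(w_0)$ of $\La(\Pi)$.
\end{dfn}

As $\xi(w_i)=\Ver^i[\xi]$, the covector $\xi\Phi^\ell$ factors through a closed subgroup scheme $H$ if and only if $\Ver^\ell[\xi]\in\La(H)$. It is trivial if and only if $\Ver^\ell[\xi]=0$, that is, if and only if $\xi$ factors through $\NW_\ell$.

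\begin{dfn}
Given a covector $\gamma$ of $\Pi$ and $\ell\ge1$, we define $\Pi\langle\Phi^{-\ell}\gamma\rangle$ and its covector $\xi$ by the pushout square
\[
\xymatrix{\NW\ar[r]^{\Phi^\ell}\ar[d]_\gamma&\NW\ar[d]^\xi\\ \Pi\ar[r]&\Pi\langle\Phi^{-\ell}\gamma\rangle.}
\]
\end{dfn}

If $\gamma$ is trivial, the preceding remark gives $\Pi\langle\Phi^{-\ell}\gamma\rangle=\Pi\star\NW_\ell$.

\begin{lem}\label{root}
The morphism $\Pi\to\Pi\langle\Phi^{-\ell}\gamma\rangle$ is free on the $\Ver^i[\xi]$ with $0\le i<\ell$. Conversely, let $\Pi\subset\Pi'$ and let $\eta$ be a covector of $\Pi'$ with $\eta\Phi^\ell=\gamma$. If $\Pi\to\Pi'$ is free on the $\Ver^i[\eta]$ with $0\le i<\ell$, then $\Pi\langle\Phi^{-\ell}\gamma\rangle\to\Pi'$ is an isomorphism.
\end{lem}
\begin{proof}
A representation of the pushout on $W$ is a pair of morphisms $\rho:\Pi\to\GL(W)$ and $\sigma:\NW\to\GL(W)$, with $\sigma\Phi^\ell=\rho\gamma$, whose images lie in a common finite subgroup scheme. The last condition is automatic. Indeed, $\sigma$ lands in a Frobenius kernel $K$ of $\GL(W)$, and $\rho(\Pi)K$ is a finite subgroup scheme because $K$ is normal. Morphisms of representations are the linear maps equivariant for both actions. Given $\rho$, the relation prescribes $\sigma(w_i)$ for $i\ge\ell$ and leaves $\sigma(w_0),\dots,\sigma(w_{\ell-1})$ arbitrary. The first assertion now follows from (F1). For the second, the two algebras of measures have the same universal property.
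\end{proof}

\subsection{Covectors in an elementary extension}\label{from-points}
Let $\Pi'$ be a pro-finite group scheme and let $g\in\Pi'(R_\infty)$ reduce to $e$. Write $g=\sum_ag_at^a$ with $g_a\in\La(\Pi')$. The image of $g$ in a finite quotient $G$ lies in $G(R_n)$ for all large $n$, and hence gives morphisms of Hopf algebras
\[
c_n:\cz(p^n)\longrightarrow\La(G),\qquad Z_i\longmapsto g_{i/p^n}.
\]
They satisfy $c_{n+1}=c_n\circ v$. Their restrictions to the $\cNW_{n+1}$ therefore define a single morphism $\NW\to G$. Passing to the limit over $G$, we obtain a covector $\xi_g$ of $\Pi'$. The image of its head in $\La(G)$ is $c_n(E_{p^n})$. By Theorem \ref{ditters}:
\begin{enumerate}
\item[(a)] $[\xi_g]-g_1$ lies in the closed subalgebra generated by the $g_a$ with $a<1$;
\item[(b)] if $g\in\Pi'(R_{\ell-1})$, then $\Ver^\ell[\xi_g]=0$;
\item[(c)] $\xi_g\Phi$ depends only on $g$ modulo $t$.
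\end{enumerate}

\begin{prp}\label{key}
Let $\Pi\subset\Pi'$ be an elementary extension with generator $z$, and let $\La=\La(\Pi)$.
\begin{enumerate}
\item There is a covector $\xi$ of $\Pi'$ with $[\xi]\in z+\La$.
\item If $\ell\ge1$ and $\Ver^\ell z\in\Ver^\ell\La$, we can moreover arrange that $\Ver^\ell[\xi]=0$.
\end{enumerate}
\end{prp}
\begin{proof}
Let $I\subset\co(\Pi')$ be the ideal of $\Pi$, so that $\La=I^\perp$. By freeness $z\notin\La$, so $z$ does not vanish on $I$. The condition on $\Delta z$ gives
\[
\langle z,fh\rangle=f(e)\langle z,h\rangle\qquad(f\in\co(\Pi'),\ h\in I).
\]
Hence $J=I\cap\ker z$ is an ideal. Let $\delta\in I/J$ be defined by $\langle z,\delta\rangle=1$. Then $\wt O=\co(\Pi')/J$ and $\delta$ satisfy the hypotheses of Proposition \ref{point}, and $\wt O^*=\La\oplus kz$. That proposition gives $g:\wt O\to R_\infty$ with $g(\delta)=t$. We view $g$ as a point of $\Pi'$. It reduces to $e$, since $g(f)t=g(f\delta)=f(e)t$. The equation $g(\delta)=t$ says that $g_a\in\La$ for $a<1$ and that $g_1\in z+\La$. By (a), the covector $\xi_g$ proves (1).

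In (2), choose $\lambda\in\La$ with $\Ver^\ell(z-\lambda)=0$. The form $z-\lambda$ vanishes on $\wt O^{p^\ell}$ and takes the value $1$ on $\delta$. So $g$ can be taken with values in $R_{\ell-1}$, and (b) applies.
\end{proof}

\section{Torsors and vector bundles on pinched varieties}\label{pinching}

From now on, $Y$ is a pointed variety, $D=\spc A$ is a finite closed subscheme of $Y$, and $C=\spc B$ for a subalgebra $B\subset A$. For an intermediate algebra $B\subset S\subset A$, let $X_S=Y\sqcup_D\spc S$ \cite[Theorem 5.4]{ferrand03}. Its functions are the functions on $Y$ whose restriction to $D$ comes from $S$. It is a variety (for projectivity, see \cite[Section 3]{HdST}), and we point it by the image of the base point. Thus $X_A=Y$. We put $X=X_B$ and write $\nu:Y\to X$ for the canonical morphism. If $S\subset S'$, then $X_S$ is also the pinching of $\spc S'$ to $\spc S$ in $X_{S'}$.

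Let $A'=B+\mathrm{nil}(A)$. The map induced by $\Fr$ is nilpotent on $A'/B$ and bijective on $A/A'$.

\begin{dfn}
The \emph{type} of the pinching is $(r;\ell_1,\dots,\ell_m)$, where $r=\dim A/A'=\#D(k)-\#C(k)$ and $\ell_1\ge\dots\ge\ell_m\ge1$ are the sizes of the Jordan blocks of $\Fr$ on $A'/B$. In other words, with kernels taken in $A/B$,
\begin{equation}\label{jordan}
\#\{j:\ell_j>i\}=\dim\ker\Fr^{i+1}-\dim\ker\Fr^i\qquad(i\ge0).
\end{equation}
\end{dfn}

\subsection{Consequences of Milnor's theorem}
Milnor's theorem \cite[Theorem 2.2(iv)]{ferrand03}, in the form recalled in \cite[Section 4.1]{HdST}, says that pull-back is an equivalence of tensor categories
\[
\VB(X)\stackrel\sim\longrightarrow\VB(Y)\times_{\VB(D)}\VB(C).
\]
The same then holds for torsors under a finite group scheme $G$. Indeed, such a torsor is a commutative algebra of positive rank in $\VB$, with a coaction of $\co(G)$ whose Galois map is an isomorphism.

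\begin{lem}\label{patching}
Let $\Sigma$ be the quotient of $\pi(X)$ by the closed normal subgroup scheme generated by the image of $\pi(Y)$.
\begin{enumerate}
\item Up to isomorphism, $\Sigma$ depends only on $B\subset A$, and not on $Y$.
\item If $\wt Y|_D$ is trivial, then $\pi(X)\simeq\pi(Y)\star\Sigma$, compatibly with the morphisms from $\pi(Y)$.
\item If $D$ is reduced, then $\pi(X)\simeq\pi(Y)\star\Zh^{\star r}$ in the same way.
\end{enumerate}
\end{lem}
\begin{proof}
Let $G$ be finite. By patching, the fibre of $\Hom(\pi(X),G)\to\Hom(\pi(Y),G)$ over $\rho$ is the set of isomorphism classes of $G$-torsors $Q$ on $C$ equipped with an isomorphism $Q|_D\simeq\rho_*\wt Y|_D$. For trivial $\rho$, this set is $\Hom(\Sigma,G)$ and does not involve $Y$, whence (1). A section of $\wt Y|_D$ identifies every fibre with $\Hom(\Sigma,G)$, naturally in $G$, whence (2). If $D$ is reduced, such a section exists because $k$ is algebraically closed, and $\Hom(\Sigma,G)=G(C)\backslash G(D)\simeq G(k)^r$.
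\end{proof}

\subsection{Pinching a tangent vector}
\emph{For the rest of Section \ref{pinching} we assume that $r=0$.} Then $A^{p^h}\subset B$ for large $h$. All the $X_S$ have the same underlying space, and we regard their structure sheaves $\co_S$ as subsheaves of $\co_Y$.

\begin{lem}\label{ef}
A vector bundle $\ce$ on $X_S$ whose pull-back to $Y$ is essentially finite is itself essentially finite.
\end{lem}
\begin{proof}
The morphism $\Fr^h:X_S\to X_S$ factors through $Y$, so $\Fr^{h*}\ce$ is essentially finite. Its frame bundle thus has a reduction to a finite subgroup scheme $G\subset\GL_n$. This frame bundle is obtained from that of $\ce$ by extending the structure group along the isogeny $\GL_n\to\GL_n$ which raises entries to the power $p^h$. The inverse image of the reduction is a reduction of the frame bundle of $\ce$ to the inverse image of $G$, which is finite.
\end{proof}

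We call a pair $S\subset S'$ of intermediate algebras a \emph{step} if $\dim S'/S=1$. The next lemma is classical; compare \cite{ferrand-olivier70}.

\begin{lem}\label{steps}
Every inclusion of intermediate algebras refines to a chain of steps. For a step $S\subset S'$, there are a point $y\in D$ and a non-zero derivation $\partial:\co_{S',y}\to k$ such that $\co_S=\ker\partial$. In other words, $X_S$ is obtained from $X_{S'}$ by pinching the tangent vector $\partial$ to a point.
\end{lem}
\begin{proof}
The idempotents of $A$ lie in $B$, so we may treat each local factor separately and assume that $A$ is local. Let $S\subsetneq T$, and let $\mathfrak n$ be the maximal ideal of $T$. Take the largest $i\ge1$ with $\mathfrak n^i\not\subset S$, and $a\in\mathfrak n^i\smallsetminus S$. As $a\mathfrak n\subset S$, the space $S+ka$ is a subalgebra. The first claim follows by induction.

For a step, the maximal ideal $\mathfrak m$ of $S$ annihilates $S'/S$, so it is an ideal of $S'$. Then $S'/\mathfrak m\simeq k[\varepsilon]$ with $\varepsilon^2=0$, and $S$ is the inverse image of $k$.
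\end{proof}

Put $\La_S=\La(\pi(X_S))$. Fix a $k$-point $\wt y$ of $\wt Y$ above each $y\in D$. For $\ce\in\EF(X_S)$, pulling back to $Y$ and using $\wt y$ identifies the fibre $\ce(y)$ with $\omega(\ce)$. This identification is natural, and compatible with tensor products, with change of $S$ and with Frobenius pull-back.

Let $S\subset S'$, $y$ and $\partial$ be as in Lemma \ref{steps}. A \emph{$\partial$-connection} on a vector bundle $\ce'$ over $X_{S'}$ is a $k$-linear map $\nabla:\ce'_y\to\ce'(y)$, from the stalk to the fibre, such that
\[
\nabla(fs)=f(y)\nabla s+\partial(f)s(y).
\]
Through $s\mapsto s(y)+\varepsilon\nabla s$, it amounts to an isomorphism $\ce'|_{k[\varepsilon]}\simeq\ce'(y)\ot k[\varepsilon]$ lifting the identity. The $\partial$-connections form a torsor under $\mathrm{End}_k(\ce'(y))$. By Milnor's theorem and Lemma \ref{ef}, the category $\EF(X_S)$ is equivalent to that of pairs $(\ce',\nabla)$ with $\ce'\in\EF(X_{S'})$. The bundle attached to a pair is $\ker\nabla$, and tensor products obey the Leibniz rule.

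\begin{prp}\label{elementary}
For a step $S\subset S'$, the morphism $\pi(X_{S'})\to\pi(X_S)$ is an elementary extension.
\end{prp}
\begin{proof}
We first construct $\partial$-connections $\nabla^0_{\ce'}$ which are natural in $\ce'\in\EF(X_{S'})$. Let $P$ be the ring of the restriction of $\wt X_{S'}$ to the tangent vector. It is flat, hence free, over $k[\varepsilon]$. So the evaluation $P\to k$ at the image of $\wt y$ lifts to a $k[\varepsilon]$-linear map $\sigma:P\to k[\varepsilon]$. For $W=\omega(\ce')$, the map $\sigma\ot\mathrm{id}_W$ restricts to
\[
\ce'|_{k[\varepsilon]}=(P\ot W)^{\pi(X_{S'})}\longrightarrow k[\varepsilon]\ot W.
\]
This lifts the identity of $W$ and so defines $\nabla^0_{\ce'}$.

For $\ce=(\ce',\nabla)\in\EF(X_S)$, put
\begin{equation}\label{z}
z_\ce=\nabla-\nabla^0_{\ce'}\in\mathrm{End}_k(\omega(\ce)).
\end{equation}
This is natural in $\ce$ and defines $z\in\La_S$. Giving $\nabla$ is the same as giving the arbitrary endomorphism $z_\ce$. So $\ce\mapsto(\ce',z_\ce)$ is an equivalence as in (F1), and the morphism is free on $z$. By the Leibniz rule, the endomorphism
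\[
z_{\ce_1\ot\ce_2}-z_{\ce_1}\ot1-1\ot z_{\ce_2}
\]
is the tensor product connection of $\nabla^0_{\ce_1'}$ and $\nabla^0_{\ce_2'}$, minus $\nabla^0_{\ce_1'\ot\ce_2'}$. This difference is defined and natural for $\ce_1',\ce_2'\in\EF(X_{S'})$, so it is an element of $\La_{S'}\widehat\ot\La_{S'}$.
\end{proof}

By Lemma \ref{steps} and (F2), we may regard all the $\La_S$ as closed subalgebras of $\La_B$. They increase as $S$ decreases. For a step we put
\[
\Gen(S,S')=k^*z+\La_{S'}\subset\La_S,
\]
with $z$ as in \eqref{z}. This set does not depend on the choices of $\partial$ and $\nabla^0$, and each of its elements is a generator of the elementary extension.

\subsection{The effect of Frobenius}
\begin{prp}\label{frobenius}
Let $S$ and $T$ be intermediate algebras with $T^p\subset S$.
\begin{enumerate}
\item We have $\Ver(\La_S)\subset\La_T$.
\item Let $S\subset S'$ and $T\subset T'$ be steps with $T'^{\,p}\subset S'$ and $T'^{\,p}\not\subset S$. Then $\Ver$ maps $\Gen(S,S')$ into $\Gen(T,T')$.
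\end{enumerate}
\end{prp}
\begin{proof}
(1) The $p$th power map $\co_T\to\co_S$ defines a morphism $\varphi:X_S\to X_T$ over the Frobenius of $k$. For $\ce\in\EF(X_T)$ we have $\varphi^*\ce\in\EF(X_S)$ and $\omega(\varphi^*\ce)=\omega(\ce)^{(p)}$. Given $\lambda\in\La_S$, define $\lambda'\in\La_T$ by
\begin{equation}\label{relative-ver}
(\lambda'_\ce)^{(p)}=\lambda_{\varphi^*\ce}.
\end{equation}
If $\ce$ is the pull-back of $\ce_0\in\EF(X)$, then $\varphi^*\ce$ is the pull-back of $\Fr^*\ce_0$. By \eqref{ver}, it follows that $\lambda'=\Ver\,\lambda$ in $\La_B$.

(2) Let $y$, $\partial$, $\nabla^0$ and $z$ belong to the step $S\subset S'$, and let $\psi:X_{S'}\to X_{T'}$ be the analogue of $\varphi$. The formula $\partial_T(f)=\partial(f^p)^{1/p}$ defines a derivation of $\co_{T'}$ at $y$. It is non-zero and vanishes on $\co_T$, so we may use it for the step $T\subset T'$. Let $\nabla^{0,T}$ and $z^T$ be the corresponding objects.

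A $\partial_T$-connection $\nabla$ on $\ce'$ induces a $\partial$-connection on $\psi^*\ce'$, namely
\[
(\psi^*\nabla)(f\ot s)=f(y)(\nabla s)^{(p)}+\partial(f)s(y)^{(p)}.
\]
If $\ce=(\ce',\nabla)$, then $\psi^*\nabla$ annihilates the pull-back of a local basis of $\ce$. Hence $\varphi^*\ce=(\psi^*\ce',\psi^*\nabla)$, and
\[
z_{\varphi^*\ce}=(z^T_\ce)^{(p)}+\big(\psi^*\nabla^{0,T}_{\ce'}-\nabla^0_{\psi^*\ce'}\big).
\]
The term in brackets is defined and natural for $\ce'\in\EF(X_{T'})$. By \eqref{relative-ver}, this gives $\Ver\,z\in z^T+\La_{T'}$. Finally, $\Ver(\La_{S'})\subset\La_{T'}$ by (1).
\end{proof}

\section{Description of $\pi(X)$ when $\nu$ is bijective}\label{bijective}

We keep the assumption $r=0$. Any chain of steps from $B$ to $A$ provides free generators for $\pi(X)$ over $\pi(Y)$. We now choose the chain so that these generators form Jordan blocks for the Verschiebung.

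\begin{prp}\label{generators}
There are covectors $\xi_1,\dots,\xi_m$ of $\pi(X)$, with heads $x_1,\dots,x_m$, such that:
\begin{enumerate}
\item $\pi(Y)\to\pi(X)$ is free on the $\Ver^ix_j$ with $1\le j\le m$ and $0\le i<\ell_j$;
\item $\Ver^{\ell_j}x_j$ lies in the closed subalgebra generated by $\La_A$ and the $\Ver^ix_{j'}$ with $\ell_j\le i<\ell_{j'}$.
\end{enumerate}
If $\pi(Y)$ is pro-\'etale, we can moreover arrange that $\Ver^{\ell_j}x_j=0$ for all $j$.
\end{prp}
\begin{proof}
\emph{The chain.} Inverse images under $\Fr$ are taken in $A$. The algebra $\Fr^{-1}(B)$ contains $B$ with codimension $m$. Choose a chain of steps
\[
B=S_0\subset S_1\subset\dots\subset S_m=\Fr^{-1}(B).
\]
For $i\ge0$, put $S_{i,j}=\Fr^{-i}(S_j)$ and $\La_{i,j}=\La_{S_{i,j}}$. Since $S_{i,m}=S_{i+1,0}$, these algebras, in lexicographic order, form an increasing chain from $B$ to $A$. Frobenius induces injections
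\[
S_{i+1,j}/S_{i+1,j-1}\longrightarrow S_{i,j}/S_{i,j-1}.
\]
So for each $j\ge1$ there is an integer $n_j\ge1$ such that $S_{i,j-1}\subset S_{i,j}$ is a step for $i<n_j$ and an equality for $i\ge n_j$. The number of $j$ with $n_j>i$ is $\dim\Fr^{-i-1}(B)/\Fr^{-i}(B)$. By \eqref{jordan}, the $n_j$ are the $\ell_j$ in some order. The statement does not depend on the order, so in this proof we write $\ell_j=n_j$.

\emph{The generators.} Choose any $x_j\in\Gen(S_{j-1},S_j)$. By Proposition \ref{frobenius}(2),
\[
\Ver^ix_j\in\Gen(S_{i,j-1},S_{i,j})\qquad(0\le i<\ell_j).
\]
We thus have exactly one generator for each step of the chain, and (F3) gives (1). By (F2), the algebra $\La_{i,j}$ is topologically generated by $\La_A$ and the elements
\begin{equation}\label{list}
\Ver^{i'}x_{j'}\quad\text{with}\quad(i',j')>(i,j)\quad\text{and}\quad i'<\ell_{j'}.
\end{equation}
Proposition \ref{frobenius}(1) gives
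\begin{equation}\label{relation}
\Ver^{\ell_j}x_j\in\La_{\ell_j,j-1}=\La_{\ell_j,j},
\end{equation}
and (2) follows. By Proposition \ref{key}(1), each $x_j$ can be chosen to be the head of a covector.

\emph{The pro-\'etale case.} Here $\Ver(\La_A)=\La_A$, so the closed subalgebra $\Ver^i(\La_{0,j})$ contains $\La_A$. It also contains each element of \eqref{list}, because $(i'-i,j')>(0,j)$ implies $\Ver^{i'-i}x_{j'}\in\La_{0,j}$. Hence it contains $\La_{i,j}$. Now \eqref{relation} shows that
\[
\Ver^{\ell_j}x_j\in\Ver^{\ell_j}(\La_{0,j}).
\]
By Proposition \ref{key}(2), the set $x_j+\La_{0,j}\subset\Gen(S_{j-1},S_j)$ contains an element which is the head of a covector and is annihilated by $\Ver^{\ell_j}$. We replace each $x_j$ by such an element. Properties (1) and (2) persist, as they hold for every choice.
\end{proof}

When $C$ is reduced, we can use images of Frobenius in place of inverse images. This simplifies the relations.

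\begin{prp}\label{reduced}
If $B$ is reduced, the covectors in Proposition \ref{generators} can be chosen so that $\Ver^{\ell_j}x_j\in\La_A$ for all $j$.
\end{prp}
\begin{proof}
Now $B=A^{p^h}$ for large $h$. Choose a chain of steps $A^p=T_0\subset\dots\subset T_m=A$ and put $T_{i,j}=T_j^{p^i}$. Since $T_{i,0}=T_{i+1,m}$, these algebras form a chain between $B$ and $A$. Frobenius induces surjections
\[
T_{i,j}/T_{i,j-1}\longrightarrow T_{i+1,j}/T_{i+1,j-1}.
\]
By \eqref{jordan}, $\dim A^{p^i}/A^{p^{i+1}}=\#\{j:\ell_j>i\}$. So, after reordering the $\ell_j$, the inclusion $T_{i,j-1}\subset T_{i,j}$ is a step for $i<\ell_j$ and an equality otherwise.

By Proposition \ref{key}(1), there is a covector $\xi_j$ with head $x_j\in\Gen(T_{\ell_j-1,j-1},T_{\ell_j-1,j})$. By Proposition \ref{frobenius}(2),
\[
\Ver^ix_j\in\Gen(T_{\ell_j-1-i,j-1},T_{\ell_j-1-i,j})\qquad(0\le i<\ell_j).
\]
Once more there is one generator for each step, which gives freeness. Finally, $\Ver^{\ell_j-1}x_j\in\La_{T_{j-1}}$ and $A^p\subset T_{j-1}$, so $\Ver^{\ell_j}x_j\in\La_A$ by Proposition \ref{frobenius}(1).
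\end{proof}

\section{Description of $\pi(X)$ in general}\label{conclusion}

\subsection{The main theorem}
We drop the assumption $r=0$.

\begin{thm}\label{main}
Let $Y$ be any variety, and let $\nu:Y\to X$ be any pinching of a finite subscheme $D$ to a finite scheme $C$. Let $(r;\ell_1,\dots,\ell_m)$ be its type.
\begin{enumerate}
\item The morphism $\nu_*:\pi(Y)\to\pi(X)$ extends to a closed immersion of $\Pi_0=\pi(Y)\star\Zh^{\star r}$. There are closed subgroup schemes $\Pi_0\subset\Pi_1\subset\dots\subset\Pi_m=\pi(X)$ and covectors $\gamma_j$ of $\Pi_{j-1}$ such that
\[
\Pi_j=\Pi_{j-1}\langle\Phi^{-\ell_j}\gamma_j\rangle\qquad(1\le j\le m).
\]
\item The quotient of $\pi(X)$ by the closed normal subgroup scheme generated by $\pi(Y)$ is
\[
\Sigma\simeq\Zh^{\star r}\star\NW_{\ell_1}\star\cdots\star\NW_{\ell_m}.
\]
If $\wt Y|_D$ is trivial, for instance if $\pi(Y)$ is pro-\'etale, then $\nu_*$ extends to an isomorphism $\pi(Y)\star\Sigma\simeq\pi(X)$.
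\item Suppose that $C$ is reduced. Then the $\gamma_j$ in {\rm(1)} can be taken to be covectors of $\pi(Y)$. Moreover, $\nu_*$ extends to an isomorphism $\pi(Y)\star\Sigma\simeq\pi(X)$ if and only if $\wt Y|_D$ is trivial.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Recall that $A'=B+\mathrm{nil}(A)$. The variety $X_{A'}$ is the pinching of $D_{\rm red}$ to $C_{\rm red}$ in $Y$, so $\pi(X_{A'})=\Pi_0$ by Lemma \ref{patching}(3). The pinching $X_{A'}\to X$ has type $(0;\ell_1,\dots,\ell_m)$. Apply Proposition \ref{generators} to it. In particular $\Pi_0\to\pi(X)$ is a closed immersion.

Let $\Pi_j$ be the closed subgroup scheme generated by $\Pi_0$ and the images of $\xi_1,\dots,\xi_j$. Let $L_j$ be the closed subalgebra generated by $\La(\Pi_0)$ and the $\Ver^ix_{j'}$ with $j'\le j$ and $i<\ell_{j'}$. As $\ell_{j'}>\ell_j$ implies $j'<j$, we have $\Ver^{\ell_j}x_j\in L_{j-1}$. Assume inductively that $L_{j-1}=\La(\Pi_{j-1})$. Then $\gamma_j=\xi_j\Phi^{\ell_j}$ is a covector of $\Pi_{j-1}$. So $L_j$ contains all the $\Ver^ix_j$, and $L_j=\La(\Pi_j)$.

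We claim that $\Pi_{j-1}\to\Pi_j$ is free on the $\Ver^ix_j$ with $i<\ell_j$. Let a continuous homomorphism $u:L_{j-1}\to R$ and values for these elements be given. By Proposition \ref{generators}(1), there is a continuous homomorphism $\La_B\to R$ which takes these values and agrees with $u$ on the generators of $L_{j-1}$. Its restriction to $L_j$ is the required extension. It is unique by the definition of $L_j$. Lemma \ref{root} now gives (1).

(2) The scheme $D$ embeds in a projective space, whose fundamental group scheme is trivial \cite[Chapter II]{nori82}. By Lemma \ref{patching}(1), we may compute $\Sigma$ with this space in place of $Y$. Then $\Sigma=\pi(X)$, and $\Pi_0=\Zh^{\star r}$ is pro-\'etale. By the last assertion of Proposition \ref{generators}, all the $\gamma_j$ can be taken trivial, so that $\Pi_j=\Pi_{j-1}\star\NW_{\ell_j}$. This proves the formula for $\Sigma$. The remaining assertion is Lemma \ref{patching}(2).

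(3) Let $S\subset A$ be the span of the idempotents. It contains $B$, and $Y\to X_S$ has type $(0;\ell_1,\dots,\ell_m)$. By Proposition \ref{reduced} and the argument for (1), the group scheme $\pi(X_S)$ is obtained from $\pi(Y)$ by adjoining roots of covectors $\gamma_j$ of $\pi(Y)$. By Lemma \ref{patching}(3), $\pi(X)=\pi(X_S)\star\Zh^{\star r}$. Since colimits commute, we may add the factor $\Zh^{\star r}$ first. The successive morphisms remain closed immersions by Lemma \ref{root}.

For the necessity in the last assertion we argue as in \cite[Example 6.9]{HdST}. An isomorphism as stated gives a retraction $\rho:\pi(X)\to\pi(Y)$ of $\nu_*$. The torsor $\rho_*\wt X$ pulls back to $\wt Y$. It is trivial on the reduced scheme $C$, so $\wt Y$ is trivial on $D$.
\end{proof}

\subsection{Simply connected varieties and rational curves}
For any variety $Z$ there is an identification, compatible with Frobenius,
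\begin{equation}\label{h1}
\Hom(\pi(Z),\mathbf G_a)=H^1(Z,\co_Z).
\end{equation}
Indeed, the left side classifies the extensions of $\co_Z$ by $\co_Z$ which are essentially finite. All extensions are: a class in the finite dimensional space $H^1(Z,\co_Z)$ is annihilated by a non-zero additive polynomial, so it comes from a finite subgroup scheme of $\mathbf G_a$.

\begin{cor}\label{simply-connected}
Let $X$ be a pinching of a variety $Y$ with $\pi(Y)=1$. For example, $X$ may be any reduced connected projective curve with rational components. Let $r$ be the dimension of the bijective part of Frobenius on $H^1(X,\co_X)$, and let $\ell_1,\dots,\ell_m$ be the sizes of its nilpotent Jordan blocks. Then
\[
\pi(X)\simeq\Zh^{\star r}\star\NW_{\ell_1}\star\cdots\star\NW_{\ell_m}.
\]
Two such varieties have isomorphic fundamental group schemes if and only if they have the same $r$ and the same $\ell_j$ up to order.
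\end{cor}
\begin{proof}
By \eqref{h1}, $H^1(Y,\co_Y)=0$. The exact sequence $0\to\co_X\to\nu_*\co_Y\to A/B\to0$ then identifies $H^1(X,\co_X)$ with $A/B$, compatibly with Frobenius, and Theorem \ref{main}(2) applies. Conversely, \eqref{h1} recovers $r$ and the $\ell_j$ from $\pi(X)$.

Let $X$ be a curve with rational components. Order the components so that each meets the union of the preceding ones, and attach their normalisations one at a time, each at a single point above such an intersection. The result is a tree $Y$ of projective lines. Every torsor under a finite group scheme is trivial on each line, hence on $Y$. The finite morphism $Y\to X$ is an isomorphism away from finitely many points, so its conductor square presents it as a pinching \cite[Section 3]{HdST}.
\end{proof}

\begin{ex}
Let $\Gamma\subset\mathbf N$ be a submonoid with finite complement, and let $X$ be $\spc k[\Gamma]$ completed by a smooth point at infinity. The monomials $s^n$ with $n\notin\Gamma$ form a basis of $k[s]/k[\Gamma]$. Hence $\pi(X)$ has one factor $\NW_\ell$ for each $n\notin\Gamma$ prime to $p$, where $\ell$ is the least integer with $p^\ell n\in\Gamma$. For $y^2=x^5$ \cite[Example 3.1]{HdST}, the complement of $\Gamma$ is $\{1,3\}$. Thus $\pi(X)\simeq\NW_2$ if $p=3$, and $\pi(X)\simeq\NW_1\star\NW_1$ otherwise.
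\end{ex}

\subsection{Two examples with $\pi(Y)\ne1$}
The covectors $\gamma_j$ depend on choices, but the proof gives a way to find them. We carry this out for the variety which served as a counterexample in \cite[Example 6.9]{HdST}.

\begin{ex}\label{abelian}
Let $Y$ be an abelian variety, let $\theta_0\in Y(R_0)$ be a non-zero tangent vector at the origin, and let $X$ be obtained by pinching $\theta_0$ to a point. By \cite{nori83}, $\pi(Y)=\varprojlim Y[n]$, and $\wt Y$ is the limit of the multiplications $n:Y\to Y$.

Multiplication by $p$ is surjective on the $R_\infty$-points of the formal group of $Y$. Indeed, a power of the Frobenius of this formal group factors through $p$, and Frobenius is surjective on $R_\infty$. Choose such points $\theta_n$ with $p\theta_{n+1}=\theta_n$. They define a section of $\wt Y$ over $\spc R_\infty$. Modulo $t$ they give a point
\[
\bar\theta=(\theta_n\bmod t)_n\in\varprojlim_n Y[p^n](R_\infty/(t)).
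\]

For $\ce=(\ce',\nabla)\in\EF(X)$, the pull-back of $\ce'$ to $R_\infty$ has two trivialisations compatible with tensor products, one given by this section and one by $\nabla$. They differ by a point $g\in\pi(X)(R_\infty)$ which reduces to $\bar\theta$ modulo $t$. Writing $\nabla=\nabla^0+z$ shows that $g=(1+tz)h$, where the coefficients of $h$ lie in $\La(\pi(Y))$ and $h_0=1$. By Section \ref{from-points}(a), $[\xi_g]\in z+\La(\pi(Y))$. Proposition \ref{frobenius}(1) and Lemma \ref{root} now give
\[
\pi(X)\simeq\big(\varprojlim Y[n]\big)\langle\Phi^{-1}\gamma\rangle,\qquad\gamma=\xi_g\Phi.
\]
By Section \ref{from-points}(c), $\gamma$ is determined by $\bar\theta$: one substitutes the coefficients of $\bar\theta$ in the polynomials of Ditters.
\end{ex}

The last example shows that the first assertion of Theorem \ref{main}(3) fails for non-reduced $C$. In general, the roots must be adjoined one after another.

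\begin{ex}\label{triangular}
Let $E$ be an ordinary elliptic curve and $\cl_0$ a line bundle of order $p$ on $E$. Fix an isomorphism $\cl_0^{\ot p}\simeq\co_E$. Choose a local generator $b$ of $\cl_0$ at the origin such that $u=b^{\ot p}$ takes the value $1$ there. The form $du/u$ extends to a non-zero regular form on $E$, so $u-1$ is a uniformiser.

Take $n\ge2$ prime to $p$. Let $Y\to E$ be the smooth projective curve obtained by adjoining $s$ with $s^n=u-1$, and let $y$ be the point above the origin. Put
\[
A=\co_{Y,y}/(s^{n+p+1}),\qquad B=k[s^n]\subset A.
\]
Then $r=0$ and $Y\to E$ factors through $X$. Let $\cl$ be the pull-back of $\cl_0$ to $X$. We claim that \emph{the $\gamma_j$ of Theorem \ref{main}(1) cannot all be covectors of $\pi(Y)$}.

Suppose that they are, and let $x_j$ be the heads of the adjoined roots, so that $\Ver^{\ell_j}x_j\in\La(\pi(Y))$. By \eqref{h1}, the space
\[
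N=A/B=\ker\big(H^1(X,\co_X)\to H^1(Y,\co_Y)\big)
\]
consists of the additive functions on $\pi(X)$ which vanish on $\pi(Y)$. Such a function is a derivation on $\La(\pi(X))$, so it is determined by its values on the generators $\Ver^ix_j$ with $i<\ell_j$. Counting dimensions, these generators form a basis of $N^*$. If $f\in\co(\pi(X))$ vanishes on $\pi(Y)$, then
\[
\langle\Ver^{\ell_j-1}x_j,f^p\rangle=\langle\Ver^{\ell_j}x_j,f\rangle^p=0.
\]
As $\Fr(N)$ has codimension $m$ in $N$, it is the common kernel of the $m$ forms $\Ver^{\ell_j-1}x_j$. Consequently,
\begin{equation}\label{test}
f|_{\pi(Y)}=0\ \text{ and }\ f^p\in N\quad\Longrightarrow\quad f^p\in\Fr(N).
\end{equation}

The coboundary of the section $sb$ of $\cl\ot(\nu_*\co_Y/\co_X)$ defines an extension $\ce$ of $\co_X$ by $\cl$ which splits on $Y$. It is essentially finite by Lemma \ref{ef}. In a basis adapted to the splitting, its representation has the form
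\[
\begin{pmatrix}\chi&f\\0&1\end{pmatrix},\qquad\chi^p=1,\quad f|_{\pi(Y)}=0.
\]
So $f^p$ lies in $N$. Up to a non-zero scalar it is the class of $\Fr^*\ce$, namely that of $us^p=s^p+s^{n+p}$. But $B+A^p$ is spanned by the monomials whose exponent is divisible by $n$ or by $p$, and $n+p$ is divisible by neither. Thus $f^p\notin\Fr(N)$, which contradicts \eqref{test}.
\end{ex}

\end{document}
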